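\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\op}[1]{\mbox{\it #1}}
\newcommand{\len}{\mathit{len}}
\newcommand{\OP}{\mbox{\tt (}}
\newcommand{\CP}{\mbox{\tt )}}
\newcommand{\Pat}{P\v{a}tra\c{s}cu}

\title{Constant-Time Navigation in Succinct Trees\\ with One Bit of Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The smallest known representations of an $n$-node ordinal tree with
constant-time navigation take $2n+\Order(n/\log^c n)$ bits, for any constant
$c$. For some operations this redundancy is optimal when nodes are identified
by their positions in the balanced parentheses sequence. We show that it
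disappears if the data structure may choose names of $\Order(\log n)$ bits for
the nodes. In the cell-probe model, one bit above the information-theoretic
minimum suffices to find the parent, the $i$-th child and the siblings of a
node, as well as its degree, depth, height, subtree size and traversal ranks,
in worst-case constant time. The other usual queries, such as lowest common
ancestor and level ancestor, take $\Order(\log n)$ time. On a word RAM, with
all tables counted, we obtain the same times with $2n+\Order(n^{1-\delta})$
bits and names of $(1+\epsilon)\log n$ bits, for any constant $\epsilon>0$ and
some $\delta>0$. The constructions are deterministic.

The main tool turns a code that can be read from the root downwards into one
that can be read in both directions, without adding a bit. It also gives
constant-time navigation with one bit of redundancy for binary trees, tries,
AVL trees, and any other family generated by an unambiguous grammar of
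polynomial size and bounded arity.
\end{abstract}

\section{Introduction}

How much space does it take to store a tree so that one can walk on it as fast
as with pointers? Jacobson~\cite{Jac89} started the study of succinct data
structures with this question. There are $C_{n-1}$ \emph{ordinal trees} (rooted
trees with ordered children) on $n$ nodes, where
$C_k=\binom{2k}{k}/(k+1)$. Thus $\lceil\log C_{n-1}\rceil=2n-\Theta(\log n)$
bits are necessary.\footnote{Logarithms are in base 2.} The space used beyond
this minimum is called the \emph{redundancy}.

A long line of work obtained redundancy $o(n)$ with more and more constant-time
operations \cite{MR01,BDMRRR05,GRR06,FM14}. Navarro and Sadakane~\cite{NS14},
building on \Pat~\cite{Pat08}, supported all the usual operations in constant
time with redundancy $\Order(n/\log^c n)$, for any constant $c$. Later work
reduced the leading term for compressible trees~\cite{MNSW21}. As far as we
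know, however, no smaller redundancy has been obtained for general trees, even
in the cell-probe model and even if only the parent and the children of a node
are asked for.

There was a reason to expect no progress. Navarro and Sadakane identify a node
with its position in the balanced parentheses sequence. They observe that, by a
theorem of \Pat\ and Viola~\cite{PV10}, their redundancy is then optimal for
operations such as depth and preorder rank. They ask for a similar lower bound
for the parenthesis operations that underlie navigation.

These bounds concern one way of naming the nodes, and a program that uses a
pointer-based tree does not choose the names. It starts at the root, follows
edges, and keeps any nodes it wants to come back to. We adopt this interface.
The data structure gives each node a distinct, fixed \emph{name} of
$\Order(\log n)$ bits, and operations take and return names. Queries do not
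write to the structure and keep no state between calls.

\subsection{Our contributions}

\paragraph{\em Ordinal trees.}
We show that constant-time navigation needs essentially no redundancy. We work
on a word RAM with words of $\Theta(\log n)$ bits. A table is \emph{universal}
if it does not depend on the tree stored. All times are worst-case.

\begin{theorem}\label{th:onebit}
Any ordinal tree with $n$ nodes can be stored in at most
$\lceil\log C_{n-1}\rceil+1$ bits, with node names of $\Order(\log n)$ bits, so
that the operations in Table~\ref{tab:ops} take the times given there. The
algorithms use universal tables of $n^{\Order(1)}$ bits.
\end{theorem}

Universal tables are free in the cell-probe model, so Theorem~\ref{th:onebit}
answers the opening question in that model to within one bit. When the tables
are counted, the redundancy is still smaller than before by a polynomial
factor.

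\begin{theorem}\label{th:ram}
For any constant $\epsilon>0$ there is a constant $\delta>0$ such that any
ordinal tree with $n$ nodes can be stored in $2n+\Order(n^{1-\delta})$ bits,
all tables included, with node names of $(1+\epsilon)\log n+\Order(1)$ bits, so
that the operations in Table~\ref{tab:ops} take the times given there. The data
structure is built deterministically in $\Order(n\log n)$ time.
\end{theorem}

\begin{table}[t]
\centering\small
\caption{Supported operations. Nodes $u,v$ are given and returned by name.}
\label{tab:ops}
\medskip
\begin{tabular}{ll}
\hline
\multicolumn{2}{l}{\bf Time $\Order(1)$}\\
\op{root}, $\op{parent}(v)$, $\op{child}(v,i)$ & the root, the parent, the $i$-th child\\
$\op{first\_child}(v)$, $\op{last\_child}(v)$ & extreme children\\
$\op{next\_sibling}(v)$, $\op{prev\_sibling}(v)$ & adjacent siblings\\
$\op{degree}(v)$, $\op{child\_rank}(v)$ & number of children, number of left siblings\\
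$\op{isleaf}(v)$, $\op{isancestor}(u,v)$ & leaf and ancestor tests\\
$\op{depth}(v)$, $\op{height}(v)$, $\op{subtree\_size}(v)$ & depth, height, number of nodes in the subtree\\
$\op{pre/post/in/leaf\_rank}(v)$ & rank in preorder, postorder, inorder, or among leaves\\
$\op{open}(v)$, $\op{close}(v)$ & positions of the two parentheses of $v$\\
\hline
\multicolumn{2}{l}{\bf Time $\Order(\log n)$}\\
$\op{node}(p)$ & the node with a parenthesis at position $p$\\
$\op{pre/post/in/leaf\_select}(i)$ & the node of rank $i$\\
$\op{lca}(u,v)$, $\op{level\_ancestor}(v,d)$ & lowest common ancestor, $d$-th ancestor\\
$\op{level\_next/prev}(v)$, $\op{level\_lmost/rmost}(d)$ & adjacent and extreme nodes of a level\\
$\op{lmost/rmost\_leaf}(v)$, $\op{deepest\_node}(v)$ & extreme nodes of the subtree\\
\hline
\end{tabular}
\end{table}

The table contains every query on trees considered in~\cite{NS14}. Those that
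return a number, a truth value, a neighbor or a sibling take constant time. In
particular, satellite data can be kept in a plain array indexed by
\op{pre\_rank}. The queries that jump to a distant node take logarithmic time,
whereas they take constant time within the larger space of~\cite{NS14}. Some
such loss is unavoidable: our time for \op{node} is optimal up to an
$\Order(\log\log n)$ factor (Lemma~\ref{lem:lower}).

\paragraph{\em Techniques.}
Nearly optimal codes that can be read downwards are known from \Pat's
aB-trees~\cite{Pat08}: each subtree is encoded conditionally on a label, such
as its size, that is decoded at its parent. The difficulty is to go back up. A
stack with the labels of all ancestors takes $\Theta(\log^2 n)$ bits even in a
balanced tree, and writing them in memory is redundant. Instead, a name will
carry a short \emph{key} that describes the way back. At each step down, the
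digits that no longer fit in the key are {\sc xor}ed onto the codeword of the
current vertex. A reader coming from above knows the digits and learns the
codeword. A reader coming from below knows the codeword and learns the digits.
Kraft's inequality implies that keys of $\Order(\log n)$ bits suffice.

Using {\sc xor} to serve two directions is an old idea. It appears in
{\sc xor}-linked lists, in Sikl\'ossy's stackless tree traversal~\cite{Sik72}
and, closest to our use, in Girod's bidirectional decoding of a linear stream
of codewords~\cite{Gir99}. Our keys evolve much like the state of an asymmetric
numeral system~\cite{Dud09}. To obtain prefix codes with negligible loss we
split counts into powers of two, as Elias~\cite{Eli72} and Knuth and
Yao~\cite{KY76} do. We apply these codes to a balanced decomposition that keeps
adjacent nodes close, in the spirit of the tree embeddings of Hong, Mehlhorn
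and Rosenberg~\cite{HMR83}.

\paragraph{\em Byproducts.}
The method is not tied to ordinal trees. Let a \emph{grammar of arity $k$} be a
finite set of rules, each with a \emph{head} symbol and a \emph{body} of at
most $k$ symbols. Different rules may have the same head and body. A
\emph{derivation} of a symbol $A$ is an ordered tree of rules in which the root
has head $A$, and the heads of the children of each vertex spell its body.

\begin{theorem}\label{th:grammar}
Consider a grammar of constant arity with at most $N$ rules, in which every
derivation has at most $N$ vertices. If a symbol has $G$ derivations, then each
of them can be stored in at most $\lceil\log G\rceil+1$ bits, with vertex names
of $\Order(\log N)$ bits, so that the root, and the rule, parent and children
of any vertex, are found in constant time. The algorithms use words of
$\Theta(\log N)$ bits and tables of $N^{\Order(1)}$ bits that depend only on
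the grammar.
\end{theorem}

Taking sizes as symbols, this covers $n$-node binary trees and tries over a
constant alphabet, with $N=n^{\Order(1)}$. Adding heights and colors to the
symbols covers AVL trees and red-black trees.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects known results and elementary tools.
Section~\ref{sec:concepts} shows how to reverse a top-down code, and reduces
Table~\ref{tab:ops} to a few primitives. Sections~\ref{sec:small},
\ref{sec:large} and~\ref{sec:other} prove Theorems~\ref{th:onebit},
\ref{th:ram} and~\ref{th:grammar}, respectively. Section~\ref{sec:concl} lists
open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Balanced parentheses and range min-max trees}

The \emph{BP sequence} of a tree consists of \OP, the BP sequences of the
subtrees of the root, and \CP. We call $P$ the BP sequence of the input tree
$T$. A \emph{balanced string} is a concatenation of zero or more BP sequences,
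and there are $C_m$ of length $2m$. We use the standard facts
\[
\frac{4^k}{(k+1)(2k+1)}\le C_k\le 4^{\max(k-1,0)},\qquad
C_k=\Order(4^k k^{-3/2}),\qquad
\sum_{m\ge1}C_{m-1}4^{-m}=\frac12 .
\]
To avoid confusion, $T$ has \emph{nodes} and all auxiliary trees have
\emph{vertices}.

The \emph{excess} of a string is its number of opening parentheses minus its
number of closing ones. The \emph{summary} of a nonempty string consists of its
length, its excess, the minimum and maximum excess of a nonempty prefix, the
number of such prefixes attaining the minimum, the numbers of occurrences of
\OP\CP\ and of \CP\OP, and its first and last symbols. The empty string has a
special summary. The summary of $XY$ is computed in constant time from those of
$X$ and $Y$.

\begin{lemma}[Navarro and Sadakane~\cite{NS14}]\label{lem:rmm}
Let the symbols of $P$ be the leaves of an ordered tree of bounded arity and
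height $h$. Suppose that in constant time we can move from a vertex to any
child, and read the summary of the string below a vertex. Then the queries of
Table~\ref{tab:ops}, with nodes identified by positions in $P$, take
$\Order(h)$ time.
\end{lemma}

This is their \emph{range min-max tree}. They present it for a balanced tree,
but only the height matters. Each query is a constant number of searches, and a
search covers an interval by $\Order(h)$ vertices, scans their summaries, and
descends into at most one of them.

\subsection{Bounds on the redundancy}

For a bit string $x$, let $\op{rank}(i)$ be the number of ones among its first
$i$ bits.

\begin{lemma}[\Pat\ and Viola~\cite{PV10}]\label{lem:pv}
A representation of the $m$-bit strings that answers \op{rank} with $t$ probes
to cells of $w=\Theta(\log m)$ bits needs $m+m/w^{\Order(t)}$ bits.
\end{lemma}

Related bounds hold for matching a parenthesis given by its position, with
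non-adaptive probes~\cite{Vio09}, and for range minimum queries~\cite{LY20}.
On the other hand, constant time with much smaller redundancy is possible for
arrays over any alphabet~\cite{DPT10} and for dictionaries~\cite{HLYZZ25}. Our
results place tree navigation in this second group.

\subsection{Elementary tools}

For items with positive weights of total $m$, there is an ordered binary tree
that has the items as leaves, with an item of weight $m'$ at depth at most
$2+\log(m/m')$~\cite{GM59}. We call it a \emph{biased tree}. We need two more
simple facts.

\begin{lemma}\label{lem:pack}
Let $Q$ be a finite sum of distinct powers of two, called its \emph{digits}.
Any finite collection of powers of two with sum at most $Q$ can be distributed
among the digits so that each digit receives a total of at most its value.
\end{lemma}

\begin{proof}
Place the items in decreasing order. When an item $u$ is considered, the total
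free space is at least $u$, and the digits smaller than $u$ add up to less than
$u$. Hence some other digit has free space, and that space is a multiple of
$u$.
\end{proof}

\begin{lemma}\label{lem:pred}
Let $[0,d)$ be partitioned into $g$ integer intervals of length at most $K$,
where $K\ge2$. With $\Order(g(\log d+\sqrt K\log K))$ bits we can find in
constant time the interval that contains a given integer.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt K\rceil$. Cut $[0,d)$ into at most $g$ ranges of $r^2$
integers, and each range into $r$ cells of $r$ integers. A cell is
\emph{occupied} if an interval starts in it. Each range stores the number of
interval starts and the number of occupied cells before it. Each cell stores
these two counts relative to its range, and whether it is occupied. For each of
the at most $g$ occupied cells, in order, we store the number of starts from
the beginning of the cell up to each of its $r$ integers. The answer is a sum
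of at most three counts.
\end{proof}

\section{Fundamental concepts}\label{sec:concepts}

\subsection{Reversing a top-down code}

We first describe, in abstract form, a decoder that walks down a tree. A state
is what the decoder knows on arriving at a vertex.

\begin{definition}
A \emph{top-down code} has a finite set of \emph{states} and a finite set of
\emph{links}. Each state $\sigma$ has an address $a(\sigma)\ge0$, a prefix-free
set $Z(\sigma)$ of binary \emph{codewords}, and a \emph{potential}
$\varphi(\sigma)\ge1$. A link is a tuple $(\sigma,z,i,\sigma')$ in which
$\sigma,\sigma'$ are states, $z\in Z(\sigma)$, and $i$ is a positive index. The
links form an acyclic graph on the states, and every state $\sigma$ satisfies
\begin{equation}\label{eq:potential}
\sum_{\text{links }(\sigma,z,i,\sigma')}2^{-|z|}\,\varphi(\sigma')
\;\le\;\varphi(\sigma)-1 .
\end{equation}
A bit string $M$ \emph{spells} an ordered tree $D$ if each vertex $x$ has a
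state $\sigma_x$ and a codeword $z_x\in Z(\sigma_x)$ such that:
\begin{itemize}
\item $z_x$ is written in $M$ at address $a(\sigma_x)$, and these
\emph{fields} of $M$ are disjoint for distinct vertices;
\item if $y$ is the $i$-th child of $x$, then $(\sigma_x,z_x,i,\sigma_y)$ is a
link.
\end{itemize}
Codewords, and hence fields, may be empty.
\end{definition}

\begin{lemma}\label{lem:reverse}
Consider a top-down code in which the numbers of states and links, the
addresses, potentials and indices, and the values $2^{|z|}$ are all at most
$U$. Let $M$ spell $D$. We can rewrite the fields of $M$ in place, and give
each vertex $x$ a \emph{key} $0\le h_x<2U^2$, equal to $0$ exactly at the root,
so that the following are found from $(\sigma_x,h_x)$ in constant time:
\begin{enumerate}
\item[(a)] the codeword $z_x$;
\item[(b)] the key of the $i$-th child of $x$, given $i$ and the state of that
child;
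\item[(c)] the state and key of the parent of $x$, and the index of $x$ among
its siblings.
\end{enumerate}
The algorithms use words of $\Omega(\log U)$ bits and tables that depend only
on the code, of size and construction time $U^{\Order(1)}$.
\end{lemma}

\begin{proof}
Define, in topological order of the states,
\[
H(\sigma')\;=\;1+\sum_{\text{links }(\sigma,z,i,\sigma')}
\bigl\lceil H(\sigma)/2^{|z|}\bigr\rceil .
\]
The keys of state $\sigma'$ will lie in $[0,H(\sigma'))$. To bound them, use
$\lceil t\rceil\le t+1$, multiply by $\varphi(\sigma')$, and sum over
$\sigma'$. The additive ones, one per state and one per link, contribute at
most $2U^2$. Grouping the other terms by $\sigma$ and using
\eqref{eq:potential}, we get
\[
\sum_{\sigma'}\varphi(\sigma')H(\sigma')\;\le\;
2U^2+\sum_{\sigma}(\varphi(\sigma)-1)H(\sigma).
\]
Therefore $\sum_\sigma H(\sigma)\le 2U^2$.

Partition $[1,H(\sigma'))$ into one interval for each link
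$e=(\sigma,z,i,\sigma')$, of length $\lceil H(\sigma)/2^{|z|}\rceil$, and let
$o(e)$ be its first element. The root receives key $0$. A child $y$ of $x$,
reached by link $e$, receives
\begin{equation}\label{eq:key}
h_y\;=\;o(e)+\bigl\lfloor h_x/2^{|z_x|}\bigr\rfloor .
\end{equation}
By induction $h_x<H(\sigma_x)$, so $h_y$ lies in the interval of $e$. We
replace the field of $x$ by the bitwise {\sc xor} of $z_x$ with the $|z_x|$
lowest binary digits of $h_x$, least significant first.

For (a), read $\lfloor\log U\rfloor$ bits at address $a(\sigma_x)$, padding
with zeros past the end of $M$, and {\sc xor} them with the digits of $h_x$.
The result begins with $z_x$. Since $Z(\sigma_x)$ is prefix-free, a table finds
it. Then (b) follows from \eqref{eq:key}. For (c), a table indexed by
$(\sigma_x,h_x)$ gives the link $e=(\sigma,z,i,\sigma_x)$ whose interval
contains $h_x$. This tells us the index $i$, and the state $\sigma$ and
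codeword $z$ of the parent. The key of the parent, divided by $2^{|z|}$, has
quotient $h_x-o(e)$. Its remainder is the {\sc xor} of $z$ with the field at
address $a(\sigma)$.
\end{proof}

By (c), the pair $(\sigma_x,h_x)$ determines the path from $x$ to the root.
Thus distinct vertices have distinct pairs, and we use them as names.

\begin{example}
Let $h_x=13$, with digits $1,0,1,1$, and let $z_x=\mathtt{11}$. The field of
$x$ becomes $\mathtt{11}\oplus\mathtt{10}=\mathtt{01}$. A child whose link has
$o(e)=40$ gets key $43$. At the child, $43$ reveals the link, hence the
codeword $\mathtt{11}$ and the quotient $3$. The field then gives the digits
$\mathtt{01}\oplus\mathtt{11}=\mathtt{10}$, that is, remainder $1$, and
$h_x=4\cdot3+1$.
\end{example}

\subsection{A balanced decomposition}

We will apply Lemma~\ref{lem:reverse} to a tree of logarithmic height derived
from $T$.

\begin{definition}
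There are three \emph{kinds} of \emph{objects}.
\begin{itemize}
\item A \emph{forest} is a nonempty balanced string.
\item A \emph{joint} is a pair of strings $(\OP F,\;F'\CP)$, where $F$ and $F'$
are balanced. It \emph{owns} the node formed by its two outer parentheses.
\item A \emph{segment} is a pair $(X,Y)$ of nonempty strings such that $XY$ is
the BP sequence of a tree. It is \emph{central} if $|X|=|Y|$.
\end{itemize}
A joint and a segment with the same strings are different objects. The
\emph{size} of an object is half the total length of its strings. Its
\emph{shape} is its kind together with the lengths of its strings. Its
\emph{label} is its kind together with the summaries of its strings.
\end{definition}

We identify trees with central segments. Let
$(X,Y)\circ(X',Y')=(XX',Y'Y)$. The nodes of a segment that open in $X$ and
close in $Y$ form a path that starts at the root. Hence every segment is
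$J_1\circ\cdots\circ J_k$ for a unique nonempty sequence of joints, and every
such sequence gives a segment. The \emph{parts} of an object are as follows.
\begin{itemize}
\item The parts of a forest are its trees, as central segments.
\item The parts of a joint are the forests $F$ and $F'$, omitting empty ones.
\item For a segment $J_1\circ\cdots\circ J_k$ of size $m$, let $\mu$ be the
least index such that $J_1,\ldots,J_\mu$ have total size more than $m/2$. The
parts are the joints $J_i$ with $i\in\{1,\mu,k\}$ and the segments
$J_2\circ\cdots\circ J_{\mu-1}$ and $J_{\mu+1}\circ\cdots\circ J_{k-1}$,
omitting empty ones. They are listed in path order, and there are at most five.
\end{itemize}
Taking parts recursively turns an object $R$ into an ordered tree $D(R)$. Each
node of $R$ is owned by exactly one joint of $D(R)$, and the name of that joint
will be the name of the node.

For a shape of size $m$, let $\varphi$ be $3m-2$ for a joint, $3m-1$ for a
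segment, and $3m$ for a forest. Since a segment always has a joint among its
parts, in all three cases
\begin{equation}\label{eq:phi}
\sum_{y\text{ part of }x}\varphi(y)\;\le\;\varphi(x)-1 .
\end{equation}

\begin{lemma}\label{lem:decomp}
(a) Each shape $s$ has a set of \emph{admissible} sequences of shapes, such
that taking parts is a bijection from the objects of shape $s$ to the sequences
of objects whose sequence of shapes is admissible.
(b) Along a downward path of $D(R)$, sizes never increase, and they are at
least halved in any eight steps.
\end{lemma}

\begin{proof}
(a) For a forest, admit all sequences of central shapes with the right total
size. For a joint, the shape fixes the lengths of $F$ and $F'$. For a segment
of size $m$, admit the sequences of joint and segment shapes that have the
right total lengths, have no two consecutive segments, and have joints exactly
at the first term, at the last term, and at the first term that takes the
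running size above $m/2$. Composing any objects with such shapes gives a
segment whose parts are those objects.

(b) Go down from a segment $(X,Y)$ of size $m$. The next segment met is either
one of its parts, of size at most $m/2$, or a central segment three levels
below. If $(X,Y)$ is itself central, the latter also has size at most $m/2$,
because it lies inside $X$ or inside $Y$. So the size is halved within six
steps from a segment, and a segment is met within two steps from any vertex.
\end{proof}

\subsection{Reducing the operations to a few primitives}

The \emph{text} of an object $R$ is its string if it is a forest, and $X\#Y$ if
it is a pair $(X,Y)$. Removing from the text the strings of a vertex $x$ of
$D(R)$ leaves two or three possibly empty substrings. The \emph{surroundings}
of $x$ are their summaries. A substring that contains $\#$ is described by two
summaries, one for each side of $\#$. When $R=T$ we ignore the $\#$.

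A \emph{guide} for a forest of size $m$ is an ordered tree of bounded arity
whose leaves are the parts of the forest, in which a part of size $m'$ has
depth $\Order(1+\log(m/m'))$. Each vertex gives the summary of the string below
it, and each leaf gives the index of its part. The \emph{primitives} on $D(R)$
are:
\begin{enumerate}
\item obtain the root; find the number of parts of a vertex, its $i$-th part,
its parent, and its index among its siblings;
\item find the label and the surroundings of a vertex;
\item enter the guide of a forest, and take one step down in it.
\end{enumerate}

\begin{lemma}\label{lem:ops}
If the primitives on $D(T)$ take constant time, then the operations in
Table~\ref{tab:ops} take the times given there.
\end{lemma}

\begin{proof}
Let $J=(\OP F,F'\CP)$ be the joint that owns $v$, and $S$ the segment of which
$J$ is a part. The joint that owns the parent of $v$ is found as follows.
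\begin{itemize}
\item If $J$ is not the first part of $S$, take the preceding part. If this is
a segment, take its last part.
\item If $J$ is first and $S$ is a part of a segment, take the joint that
precedes $S$.
\item If $J$ is first and $S$ is a part of a forest, take the joint above that
forest.
\end{itemize}
In the remaining case $v$ is the root. The mirror images of the first two cases
find the joint that follows $J$ on its path, which owns the \emph{path child}
of $v$. If neither applies, $v$ has no path child. The children of $v$ are, in
order, the roots of the trees of $F$, the path child if there is one, and the
roots of the trees of $F'$. The root of a tree is owned by its first part. This
gives \op{root}, \op{parent}, \op{degree}, \op{child} and \op{child\_rank} in
constant time, and with them \op{isleaf}, the extreme children and the
siblings.

Write $J=(X,Y)$ and $P=A_1XA_2YA_3$. We know the summaries of all five strings.
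That of $A_1$ gives \op{open}, \op{depth}, \op{pre\_rank} and \op{leaf\_rank}.
That of $XA_2Y$ gives \op{subtree\_size} and \op{height}. That of $A_1XA_2Y$
gives \op{close} and \op{post\_rank}. For \op{isancestor} we compare positions.
The value of $\op{in\_rank}(v)$ is the number of occurrences of \CP\OP\ in the
prefix of $P$ that ends at the opening parenthesis of the second child of
$v$~\cite{NS14}, so it follows from the surroundings of that child.

For the other operations we simulate a range min-max tree. The string $P$ is
the concatenation of the two strings of $T$. The left string of a segment is
the concatenation of the left strings of its parts, and its right string is
that of their right strings in reverse order. A string of a joint is one
parenthesis and at most one forest. A forest is split by its guide into trees,
and each tree into its two strings. This defines a tree of bounded arity over
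$P$, in which the primitives let us descend and read summaries. Its height is
$\Order(\log n)$, by Lemma~\ref{lem:decomp}(b) and because the terms
$\log(m/m')$ of the guides telescope along any path.

To compute $\op{node}(p)$ we descend to the $p$-th leaf. The vertex just above
it is a string of the joint we want. For every other query we convert the
arguments with \op{open}, apply Lemma~\ref{lem:rmm}, and convert the answer
with \op{node}.
\end{proof}

\section{A data structure for small trees}\label{sec:small}

In this section we store objects of size at most $B$, using universal tables of
$B^{\Order(1)}$ bits. Let
\[
b=\lceil\log B\rceil,\qquad L=\beta b,\qquad \Lambda=\gamma b .
\]
Here $\beta$ and $\gamma\ge6\beta$ are integer constants, chosen in this order,
and $B$ is sufficiently large in terms of both. An \emph{absolute} constant is
one that does not depend on $\beta$, $\gamma$ or $B$.

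We consider only shapes and labels of actual objects. For an absolute constant
$\alpha$, at most $(2m)^\alpha$ labels have size at most $m$. The label of an
object is determined by its shape and the labels of its parts. Thus all labels
can be listed in $B^{\Order(1)}$ time by dynamic programming, extending forests
one tree at a time.

\subsection{Types}

Rounding one codeword per vertex to a whole number of bits could waste a linear
number of bits. We avoid this by dividing the objects of each label into
\emph{types}. A type $\tau$ has a label, of some size $m$, and an integer
\emph{weight} $\omega(\tau)$. Each object of type $\tau$ will occupy exactly
\[
\len(\tau)=2m-\omega(\tau)
\]
bits. We define the types of each label $\lambda$ in increasing order of
$\varphi$.

A \emph{production} of $\lambda$ is a sequence of types $\tau_1,\ldots,\tau_k$
whose labels are those of the parts of some object with label $\lambda$. Its
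weight $W$ is $\sum_i\omega(\tau_i)$, plus $2$ if $\lambda$ is the label of a
joint. Thus
\begin{equation}\label{eq:len}
\sum_i\len(\tau_i)=2m-W .
\end{equation}
The production is \emph{short} if $W\le\Lambda$. Let $Q(\lambda)$ be the sum of
$2^{-W}$ over the short productions of $\lambda$, rounded up to a multiple of
$2^{-L}$.
\begin{itemize}
\item For each digit $2^{-\omega}$ of $Q(\lambda)$ we create a \emph{coded}
type of weight $\omega$. By Lemma~\ref{lem:pack} we assign the short
productions to these types so that $\sum2^{-W}\le2^{-\omega}$ within each type.
By Kraft's inequality, the productions of a type have prefix-free codewords of
lengths $W-\omega$.
\item If $\lambda$ is the label of a forest and $2m>\Lambda$, we also create
one \emph{explicit} type, of weight $L$.
\end{itemize}

Every type satisfies $\omega\le\min(L,2m)$. The first bound is immediate. If
$2m\le L$, then by induction all productions have $W\le2m$, so no rounding
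occurs and $Q(\lambda)$ is a multiple of $2^{-2m}$. As a consequence, all
productions of joints and segments are short.

Objects receive their types bottom-up. The types of the parts of an object form
a production of its label. If it is short, the object gets the type to which
that production was assigned. Otherwise the object is a forest with
$2m\ge W>\Lambda$, and it gets the explicit type of its label.

The next lemma says that almost nothing is lost. For a shape $s$ of size $m$,
let $p(s)$ be $4^{-m}$ times the number of objects of shape $s$, and let $q(s)$
be the sum of $2^{-\omega(\tau)}$ over the types of shape $s$.

\begin{lemma}\label{lem:mass}
If $\beta$ exceeds an absolute constant, then $q(s)\le(1+1/B)\,p(s)$ for every
shape $s$ of size at most $B$. Moreover, all weights are at least $2$, and at
most $(2m)^{\alpha+1}$ types have size at most $m$.
\end{lemma}

\begin{proof}
A shape of size $m$ has $C_m$ objects if it is a forest, $C_{m-1}$ if it is a
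segment, and $C_fC_{f'}$ with $f+f'=m-1$ if it is a joint. Hence
$1/(144B^4)\le p(s)\le1/4$.

Let $\theta=1/(6B^2)$. Rounding and the explicit type add at most
$2\cdot2^{-L}$ to $q(s)$ per label. For large enough $\beta$ this totals at
most $2(2B)^\alpha2^{-L}\le\theta p(s)$. A sequence of types is a production of
at most one label of shape $s$. Let $\eta=1/4$ for joints and $\eta=1$
otherwise. By Lemma~\ref{lem:decomp}(a), summing over the admissible sequences
$s_1,\ldots,s_k$,
\[
p(s)=\eta\sum\prod_i p(s_i),\qquad\qquad
q(s)\le\eta\sum\prod_i q(s_i)+\theta p(s).
\]
We show $q(s)\le(1+\theta)^{\varphi(s)}p(s)$ by induction on $\varphi(s)$.
Indeed, by \eqref{eq:phi},
\[
q(s)\le(1+\theta)^{\varphi(s)-1}p(s)+\theta p(s)
\le(1+\theta)^{\varphi(s)}p(s).
\]
Since $\varphi(s)\le3B$, the factor is at most $e^{1/(2B)}\le1+1/B$. In
particular $q(s)<1/2$, so all weights are at least $2$. A label of size $m$
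therefore has at most $2m-1$ coded types and one explicit type.
\end{proof}

Explicit types stand for long lists of children, which cannot be decoded by a
single table lookup. We now show that such lists are compressible, which will
pay for an index on them. Call a type \emph{central} if its shape is that of a
central segment.

\begin{lemma}\label{lem:few}
There is an absolute constant $0<c<1$ such that, for every $W$, at most
$4\cdot2^{(1-c)W}$ sequences of central types have total weight at most $W$.
\end{lemma}

\begin{proof}
Let $p_m=C_{m-1}4^{-m}$. By Lemma~\ref{lem:mass}, there are at most
$(2m)^{\alpha+1}$ central types of size $m$, and their values $2^{-\omega}$ add
up to at most $\frac54p_m$. By concavity of $t\mapsto t^{1-c}$,
\[
\sum_{\tau\text{ central}}2^{-(1-c)\omega(\tau)}\;\le\;
\sum_{m\ge1}(2m)^{(\alpha+1)c}\left(\tfrac54p_m\right)^{1-c}.
\]
The right side does not depend on $\beta$, $\gamma$ or $B$. Its terms are
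$\Order(m^{-5/4})$, uniformly for small $c$, so by dominated convergence it
tends to $\frac54\sum_m p_m=\frac58$ as $c\to0$. Fix $c>0$ for which it is at
most $\frac34$. Then the sum of $2^{-(1-c)\cdot\text{weight}}$ over all
sequences is at most $\sum_{k\ge0}(3/4)^k=4$. Each sequence of weight at most
$W$ contributes at least $2^{-(1-c)W}$ to this sum.
\end{proof}

\subsection{The encoding}

Consider an object of type $\tau$ whose production has weight $W$. Its encoding
is a \emph{header} of $W-\omega(\tau)$ bits followed by the encodings of its
parts. By \eqref{eq:len} the total length is $\len(\tau)$. For a coded type,
the header is the codeword of the production. For an explicit type, the header
has $W-L$ bits. It begins with $L$ zeros, and the other $W-2L$ bits hold the
following index, padded as necessary.

\begin{lemma}\label{lem:index}
If $\gamma$ is large enough in terms of $\beta$, a forest whose production has
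weight $W>\Lambda$ has an index of at most $W-2L$ bits that supports a guide
and gives the number of parts. Given $i$, it also gives the type of the $i$-th
part, the offset of its encoding, and the summaries of the text of the forest
before and after it. Each access takes constant time, using universal tables of
$B^{\Order(1)}$ bits.
\end{lemma}

\begin{proof}
Cut the production greedily into \emph{chunks} of weight at most $\Lambda$. All
but the last weigh more than $\Lambda-L\ge\Lambda/2$, so there are
$g\le2W/\Lambda+1\le3W/\Lambda$ chunks.

Number all the sequences of central types of weight at most $\Lambda$, in
nondecreasing order of weight. By Lemma~\ref{lem:few} there are $B^{\Order(1)}$
of them, and the number of a chunk of weight $W'$ fits in $(1-c)W'+3$ bits. We
concatenate the numbers of our chunks. For each numbered sequence, a universal
table holds the answers to all the queries relative to that sequence. It also
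holds a biased tree over its terms, weighted by size and annotated with
summaries.

We store $g$ and the number of parts. For each chunk we store the position and
length of its number, the index of its first part, the offset of the encoding
of that part, and the summaries of the text before and after the chunk. We find
the chunk of the $i$-th part with Lemma~\ref{lem:pred}, for $K=\Lambda$.
Finally we store a biased tree over the chunks, weighted by size and annotated
with summaries. Followed by the trees of the individual chunks, it forms a
guide.

Each of these values takes $\Order(b)$ bits with an absolute constant, and
$\sqrt\Lambda\log\Lambda\le b$ for large $B$. So, for an absolute constant
$\kappa$, the length of the index is at most
\[
(1-c)W+\kappa bg\;\le\;W-(c-3\kappa/\gamma)W .
\]
Take $\gamma\ge(3\kappa+2\beta)/c$. Since $W>\gamma b$, the amount subtracted
is at least $2\beta b=2L$.
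\end{proof}

\subsection{Supporting the primitives}

\begin{lemma}\label{lem:small}
An object $R$ of size $m\le B$ and type $\tau$ can be stored in
$\len(\tau)\le2m$ bits so that, given $\tau$, the primitives on $D(R)$ take
constant time, with vertex names of $\Order(\log B)$ bits. The algorithms use
words of $\Omega(\log B)$ bits and universal tables of size and construction
time $B^{\Order(1)}$.
\end{lemma}

\begin{proof}
We define a top-down code. The state of a vertex of $D(R)$ consists of its
type, the address of its encoding within that of $R$, and its surroundings. The
set of states consists of all such triples whose entries are in the ranges
possible for an object of size at most $B$. By Lemma~\ref{lem:mass} there are
at most $B^{\alpha'}$ states, for an absolute constant $\alpha'$. The potential
of a state is $\varphi$ of its shape.

If $\sigma$ has a coded type, then $Z(\sigma)$ is the set of codewords of that
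type. A codeword $z$ determines the types of the parts, hence their labels and
encoded lengths. Together with $\sigma$, it therefore determines the state
$\sigma'$ of the $i$-th part. We include the link $(\sigma,z,i,\sigma')$
whenever $\sigma'$ is within range. Condition \eqref{eq:potential} follows from
Kraft's inequality and \eqref{eq:phi}.

If $\sigma$ has an explicit type, then $Z(\sigma)=\{0^L\}$. We include the
links $(\sigma,0^L,i,\sigma')$ for all $i\le B$ and all states $\sigma'$ with
$\varphi(\sigma')<\varphi(\sigma)$. The left side of \eqref{eq:potential} is at
most $2^{-L}\cdot B\cdot B^{\alpha'}\cdot3B$. This is at most
$1\le\varphi(\sigma)-1$ if $\beta\ge\alpha'+4$. We fix $\beta$ to satisfy this
and Lemma~\ref{lem:mass}, and then $\gamma$ to satisfy Lemma~\ref{lem:index}.

Potentials decrease along links, so the links are acyclic. Codewords have at
most $\Lambda$ bits, so Lemma~\ref{lem:reverse} applies with
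$U=B^{\Order(1)}$. The encoding of $R$ spells $D(R)$, and we store it as
rewritten by that lemma. The indexes of explicit forests lie outside the fields
and are not changed.

The name of a vertex is its state and key. The name of the root is determined
by $\tau$, and the label and surroundings of any vertex are in its state. We
move up by Lemma~\ref{lem:reverse}(c). To move down from a vertex of coded
type, we find its codeword by Lemma~\ref{lem:reverse}(a), and a table gives the
number of parts and the state of the $i$-th. For an explicit type, we compute
these from the state and Lemma~\ref{lem:index}. In both cases
Lemma~\ref{lem:reverse}(b) gives the key. The guide of an explicit forest is
given by Lemma~\ref{lem:index}. The production of a coded forest is a single
chunk, so its guide is in the universal table of that lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:onebit}]
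Bounded values of $n$ are handled by a table. Otherwise let $B=n$. By
Lemma~\ref{lem:mass}, the central types of size $n$ satisfy
\[
\sum_\tau2^{\len(\tau)}\;\le\;(1+1/n)\,C_{n-1}\;\le\;2^{\ell},
\qquad\text{where }\ell=\lceil\log C_{n-1}\rceil+1 .
\]
Hence they have prefix-free codewords of lengths $\ell-\len(\tau)$. These
lengths are at most $L$, because $\ell\le2n$ and $\len(\tau)\ge2n-L$. We write
the codeword of the type of $T$, followed by the structure of
Lemma~\ref{lem:small}, for a total of $\ell$ bits. One table lookup finds the
type and the start of the structure, and Lemma~\ref{lem:ops} gives the
operations.
\end{proof}

\section{A data structure for large trees}\label{sec:large}

To make the tables small we now take $B=\lceil n^\zeta\rceil$, for a small
constant $0<\zeta<1$, and store the top of $D(T)$ with pointers.

\subsection{Blocks}

A vertex of $D(T)$ is \emph{large} if its size exceeds $B$, and \emph{small}
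otherwise. There are at most $16n/B$ large vertices. To see this, fix $j\ge0$
and consider the vertices of size in $(2^jB,2^{j+1}B]$ whose depths are equal
modulo $8$. By Lemma~\ref{lem:decomp}(b) none of them is an ancestor of
another. So they contain disjoint sets of nodes, and there are at most
$n/(2^jB)$ of them. Summing over $j$ and the eight residues gives the bound.

In each large forest, cut each maximal run of small parts greedily into
\emph{groups} of total size at most $B$. A group is itself a forest. The
\emph{blocks} are the groups, together with the small parts of large joints and
large segments. Blocks contain disjoint sets of nodes, and each is stored by
Lemma~\ref{lem:small}.

There are $\Order(n/B)$ blocks. Indeed, joints and segments have at most five
parts. Each run either ends a large forest or is followed by a large segment,
so there are $\Order(n/B)$ runs. Two consecutive groups of a run have total
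size more than $B$, so a run of size $m$ has at most $1+2m/B$ groups.

The large vertices and the blocks form the \emph{top tree}, whose leaves are
the blocks. Each of its vertices has a record of $\Order(\log n)$ bits. The
record holds its label, its surroundings in $P$, its number of parts, its index
among its siblings, and pointers to its parent and to the array of its
children. The record of a block also holds its type and the address of its
structure. The record of a child of a large forest also holds the number of
parts of the forest that precede it. For each large forest we store
Lemma~\ref{lem:pred}, with $K=B$, to find the child that contains the $i$-th
part. We also store a biased tree over its children, weighted by size and
annotated with summaries.

\subsection{The final result}

\begin{proof}[Proof of Theorem~\ref{th:ram}]
The name of a large vertex is the number of its record. The name of a small
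vertex is the number of the record of its block, followed by its name within
the block.

Moves inside a block use Lemma~\ref{lem:small}, and the other moves use the
records. A move between a large forest and a small part passes through a group,
and adjusts the index by the number of parts before the group. The surroundings
in $P$ of a small vertex are obtained from its surroundings in its block: we
attach the outer surroundings of the block at both ends, and substitute the
middle one for $\#$. The guide of a large forest is its biased tree followed by
the guides of its groups. So the primitives take constant time, and
Lemma~\ref{lem:ops} applies.

The blocks take at most $2n$ bits in total. Everything else takes
\[
\Order\!\left(\frac nB\bigl(\log n+\sqrt B\log B\bigr)\right)+B^{\Order(1)}
\]
bits, and a name takes $\log n+\Order(\log B)$ bits. Choose $\zeta$ so small
that the tables have size and construction time $\Order(\sqrt n)$, and names
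have $(1+\epsilon)\log n+\Order(1)$ bits. The space is then
$2n+\Order(n^{1-\delta})$ for $\delta=\zeta/3$.

By \eqref{eq:phi}, $D(T)$ has at most $3n$ vertices. We compute it, with its
labels and surroundings, by one linear scan for each of its $\Order(\log n)$
levels. Types are then assigned bottom-up, looking up productions and chunks in
a precomputed trie. The indexes and biased trees take $\Order(\log n)$ time per
part, and the structures of Lemma~\ref{lem:pred} in the top tree take
$\Order(n)$ time. States, keys and fields are computed top-down. The total time
is $\Order(n\log n)$.
\end{proof}

We finish by showing that, in this space, not all of Table~\ref{tab:ops} can
take constant time.

\begin{lemma}\label{lem:lower}
Let $\delta>0$ be a constant. Any representation of $n$-node trees in
$2n+\Order(n^{1-\delta})$ bits, with any naming of the nodes, needs
$\Omega(\log n/\log\log n)$ probes to cells of $\Theta(\log n)$ bits for one of
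\op{node}, \op{open} and \op{depth}.
\end{lemma}

\begin{proof}
Suppose all three take at most $t$ probes. Read $x\in\{0,1\}^m$ as a string of
parentheses and cut it into pieces of length $r=\lceil\sqrt m\rceil$, the last
possibly shorter. From left to right, complement pieces as needed to keep the
excess in $[-r,r]$ at the end of every piece. Then no prefix has excess below
$-2r$. Prepend $2r+1$ opening parentheses, and append closing ones until the
excess is zero. The result is the BP sequence of a tree with
$2n=m+\Order(\sqrt m)$.

Store $n$ and this tree. For each piece, also store whether it was complemented
and the number of ones of $x$ before it. The excess up to position $p$ is
obtained from $v=\op{node}(p)$: counting the root as depth $1$, it is
$\op{depth}(v)$ if $\op{open}(v)=p$, and $\op{depth}(v)-1$ otherwise. Two such
values give the number of ones in a prefix of a piece. So we answer \op{rank}
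on $x$ with $\Order(t+1)$ probes and
$m+\Order(m^{1-\delta}+\sqrt m\log m)$ bits. The claim follows from
Lemma~\ref{lem:pv}.
\end{proof}

\section{Other families of trees}\label{sec:other}

When the arity is bounded no explicit types are needed, and the construction
works for any grammar.

\begin{proof}[Proof of Theorem~\ref{th:grammar}]
Discard the symbols that have no derivation and the rules that mention them.
For a symbol $A$, let $G(A)$ be its number of derivations, and let
$\varphi(A)\le N$ be the largest number of vertices in one of them. Then every
rule satisfies \eqref{eq:phi}. Let $k$ be the arity, and choose
$L=\Order(\log N)$ such that $N(L+2)^k2^{-L}\le1/(2N)$.

In increasing order of $\varphi$ we give each symbol $A$ at most $L+2$ types,
each with a length. A production of $A$ is a rule with head $A$, together with
a type $\tau_i$ for each symbol of its body. There are at most $N(L+2)^k$
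productions. The \emph{demand} of a production is $2^{\sum_i\len(\tau_i)}$. Let
$t$ be the total demand, and let $u=2^{\max(0,\lfloor\log t\rfloor-L)}$. Raise
every demand smaller than $u$ to $u$, and let $Q(A)$ be the new total. Either
$u=1$ and nothing changes, or $u\le t2^{-L}$. Hence
\[
Q(A)\le\left(1+\frac1{2N}\right)t .
\]
As $Q(A)$ is a multiple of $u$, it has at most $L+2$ digits. For each digit
$2^j$ we create a type of length $j$, and we distribute the productions by
Lemma~\ref{lem:pack}. A production of raised demand $2^a$ assigned to this type
gets a codeword of $j-a\le L+1$ bits. A derivation is encoded by the codeword
of its production, the encodings of its subderivations, and padding up to $j$
bits.

The value $t$ is the sum, over the rules with head $A$, of the product of $Q$
over the body, and $G(A)$ is the same expression in $G$. By induction and
\eqref{eq:phi},
\[
Q(A)\le\left(1+\frac1{2N}\right)^{\varphi(A)}G(A)<2G(A).
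\]
As in Theorem~\ref{th:onebit}, we put first a codeword for the type of the
root, here of at most $L+2$ bits. The total length is
$\lceil\log Q(A)\rceil\le\lceil\log G(A)\rceil+1$.

A derivation is determined by its rules in preorder, so $G(A)\le(N+1)^N$ and
all addresses are $\Order(N\log N)$. Take as states the pairs of a type and an
address, with links given by the productions. Kraft's inequality and
\eqref{eq:phi} give \eqref{eq:potential}. Lemma~\ref{lem:reverse}, with
$U=N^{\Order(1)}$, now gives the parent and the codeword of any vertex, and the
codeword gives its rule and its children.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have shown that a tree can be navigated in constant time, and the depth,
height, size and ranks of its nodes computed, within one bit of the
information-theoretic minimum. The redundancy $n/\log^{\Order(1)}n$ is
therefore not required by these operations. In particular, a lower bound for
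\op{findopen}, \op{findclose} and \op{enclose}, as asked for in~\cite{NS14},
has to rely on the queries being given as positions.

Several questions remain. The exponent $\delta$ in Theorem~\ref{th:ram} is
small, because our tables are a large polynomial in $B$, and we make no claim
of practicality. It would be interesting to reach redundancy
$\Order(n^\epsilon)$ with the tables included, as is known for
dictionaries~\cite{HLYZZ25}. Our names come from a range of size
$\Order(n^{1+\epsilon})$, and we do not know whether they can be exactly
$1,\ldots,n$. Lemma~\ref{lem:lower} concerns only the conversion of positions
to names, so the complexity of \op{lca} and \op{level\_ancestor} in this space
is not settled here. Finally, changing one key may change the fields of all the
vertices below it, so a dynamic version would need new ideas.

\end{document}
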